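\documentclass[twoside,letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kpar}{K_{\rm par}}
\newcommand{\Cpar}{\C_{\rm par}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Partial Group Algebras and Orders of Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dokuchaev, Exel and Piccione says that a finite abelian group $G$
can be recovered from its partial group algebra $\kpar(G)$. In this paper we
give a short proof, by showing that one integer attached to the algebra is
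already a complete invariant of $G$. Over the complex field this integer is the
sum of the degrees of the irreducible partial representations, and it equals
$\sum_{g\in G}2^{(G:\langle g\rangle)-1}$. The proof does not depend on the
characteristic, and $K$ may be any nonzero commutative ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group with identity $e$, and let $K$ be a field. A map $\pi$
from $G$ to a unital $K$-algebra is called a partial representation when
$\pi(e)=1$ and
\[
\pi(s^{-1})\pi(s)\pi(t)=\pi(s^{-1})\pi(st),\qquad
\pi(s)\pi(t)\pi(t^{-1})=\pi(st)\pi(t^{-1})
\]
for all $s,t\in G$. The notion originated in the theory of operator algebras
\cite{E1,QR}. The universal algebra for these relations is the partial group
algebra $\kpar(G)$.

The complex group algebra of a finite abelian group remembers only the order of
the group. The partial group algebra does better, as one sees already in order
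four \cite{E1}:
\begin{equation}\label{eq:four}
\Cpar(\Z_4)\simeq 7\,\C\oplus M_2(\C)\oplus M_3(\C),\qquad
\Cpar(\Z_2\times\Z_2)\simeq 11\,\C\oplus M_3(\C).
\end{equation}
Dokuchaev, Exel and Piccione \cite[Theorem 4.4 and Corollary 4.5]{DEP} proved
that, for finite abelian groups $G$ and $H$, an isomorphism
$\kpar(G)\simeq\kpar(H)$ forces $G\simeq H$. In their preprint $K$ is a field or
an integral domain of characteristic zero, and in the published version it is
enough that the characteristic does not divide $|G|$. The modular case was
settled afterwards by Dokuchaev and Polcino Milies \cite{DP}. The survey
\cite{D} describes later work on the problem.

The proof in \cite{DEP} identifies $\kpar(G)$ with a groupoid algebra and splits
it into matrix algebras over the group algebras of the subgroups of $G$. It then
computes the multiplicities of certain Wedderburn components, extracts from them
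by induction the numbers of subgroups of certain orders, and shows that these
numbers determine $G$. The groups of order four need separate treatment. We do
not know of a simpler proof in the literature.

Our purpose is to replace all of this by the computation of a single number.
Adding the sizes of the matrix blocks in (\ref{eq:four}) gives $12$ for the first
algebra and $14$ for the second. We show that the same sum separates any two
nonisomorphic finite abelian groups. If $|G|=n$ and $o(g)$ is the order of $g$,
the sum is
\begin{equation}\label{eq:sigma}
\sigma(G)=\sum_{g\in G}2^{\,n/o(g)-1}.
\end{equation}
It can be found without knowing any of the blocks, because it counts the pairs
$(A,g)$ with $e\in A\subseteq G$ and $gA=A$. The terms of (\ref{eq:sigma})
decrease so quickly with $o(g)$ that the first discrepancy between the element
orders of two groups cannot be compensated by the later ones. No groupoids,
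characters, multiplicities or enumeration of subgroups are required. Apart from
the structure theorem for finite abelian groups, the only result we quote is the
Krull--Schmidt theorem.

Several ingredients come from earlier work. The idempotents $P_A$ and the basis
of Section~\ref{sec:basic} are those of \cite[Section 2]{DEP} (see also
\cite{ABM}); we include a short direct proof that they do give a basis.
Lemma~\ref{thm:minimal} is an analogue, for elements instead of subgroups, of an
observation in the proof of \cite[Lemma 4.3]{DEP}. The closest precedent for
Proposition~\ref{thm:complete} is the theorem of Li and Zhang \cite{LZ} that a
finite abelian group is determined by the number of monomials in the permanent
of its Cayley table. That number is also a rapidly decreasing weighted sum over
element orders, and we claim no novelty for the idea of comparing such sums at
the smallest order where two groups differ. What appears to be new is that
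$\kpar(G)$ determines $\sigma(G)$, and that $\sigma(G)$ determines $G$.

\section{Definitions and a basis}\label{sec:basic}

All groups are finite, and all algebras and algebra isomorphisms are unital and
over $K$. Until Corollary~\ref{thm:rings}, $K$ is a field of arbitrary
characteristic.

\begin{definition}\label{thm:def}
The \emph{partial group algebra} $\kpar(G)$ is the $K$-algebra with generators
$[g]$, $g\in G$, and defining relations
\[
[e]=1,\qquad [s^{-1}][s][t]=[s^{-1}][st],\qquad [s][t][t^{-1}]=[st][t^{-1}]
\qquad(s,t\in G).
\]
\end{definition}

Put $\epsilon(g)=[g][g^{-1}]$. The second relation for the pair $(s^{-1},st)$
and the third for the pair $(st,t^{-1})$ read
\begin{equation}\label{eq:basic}
\epsilon(s)[st]=[s][t]=[st]\epsilon(t^{-1}).
\end{equation}
Taking $(s,t)=(g,e)$ and $(s,t)=(gh,h^{-1})$, we get $\epsilon(g)[g]=[g]$ and
$[g]\epsilon(h)=\epsilon(gh)[g]$. Hence the $\epsilon(g)$ are idempotents, and
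they commute, since
$\epsilon(g)\epsilon(h)=[g]\epsilon(g^{-1}h)[g^{-1}]=\epsilon(h)\epsilon(g)$.
The elements
\[
P_A=\prod_{a\in A}\epsilon(a)\prod_{b\in G\setminus A}\bigl(1-\epsilon(b)\bigr),
\qquad A\subseteq G,
\]
are therefore orthogonal idempotents with sum $1$, and $[g]P_A=P_{gA}[g]$. Since
$\epsilon(e)=1$, we have $P_A=0$ unless $e\in A$. Since $\epsilon(g)[g]=[g]$, we
have $P_A[g]=0$ unless $g\in A$. Finally, for $g\in A$, formula (\ref{eq:basic})
gives
\begin{equation}\label{eq:product}
P_A[g]\cdot P_B[h]=P_AP_{gB}\,\epsilon(g)[gh]=
\begin{cases}P_A[gh],&\text{if } A=gB,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{thm:basis}
The elements $P_A[g]$, where $\{e,g\}\subseteq A\subseteq G$, form a basis of
$\kpar(G)$.
\end{proposition}

\begin{proof}
Their span is closed under multiplication by (\ref{eq:product}), and it contains
every $[g]=\sum_AP_A[g]$. So it is the whole algebra.

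For independence we restrict a permutation action. Let $G$ act by
$g(B,x)=(gB,gx)$ on the pairs with $B\subseteq G$ and $x\in G$, and let $Y$ be
the set of pairs with $e\in B$. On the vector space with basis $Y$, let $[g]$
send $y$ to $gy$ if $gy\in Y$, and to $0$ otherwise. This respects the defining
relations. Indeed, $[e]$ acts as the identity; both sides of the second relation
send $y$ to $ty$ if $ty,sty\in Y$; both sides of the third send $y$ to $sy$ if
$t^{-1}y,sy\in Y$; and in all other cases they send $y$ to $0$.

In this module $\epsilon(a)$ fixes $(B,x)$ if $a\in B$ and kills it otherwise,
so $P_A$ fixes $(B,x)$ if $B=A$ and kills it otherwise. Thus, for $e,g\in A$, the
element $P_A[g]$ sends the vector $\sum_{B\ni e}(B,e)$ to $(A,g)$. These images
are distinct members of the basis $Y$.
\end{proof}

\section{On an invariant of the partial group algebra}\label{sec:invariant}

In this section we read off $\sigma(G)$ from $\kpar(G)$. Let $R$ be a finite
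dimensional $K$-algebra, and write $R=L_1\oplus\dots\oplus L_r$ with the $L_i$
indecomposable left ideals. By the Krull--Schmidt theorem \cite[\S14]{CR}, the
modules $L_i$ are unique up to order and isomorphism. Hence the integer
\[
\iota(R)=\sum_{i=1}^r\dim_K\operatorname{End}_R(L_i)
\]
depends only on the isomorphism class of $R$. For instance, if
$R=\bigoplus_jM_{m_j}(K)$, then $\iota(R)=\sum_jm_j$.

\begin{lemma}\label{thm:corners}
If $P_1,\dots,P_k\in R$ are orthogonal idempotents with sum $1$, and each
$P_iRP_i$ is commutative, then $\iota(R)=\sum_i\dim_KP_iRP_i$.
\end{lemma}

\begin{proof}
Write each $P_i$ as a sum of orthogonal primitive idempotents $f_{ij}$. Then
$R=\bigoplus_{i,j}Rf_{ij}$, each $Rf_{ij}$ is indecomposable, and
$\operatorname{End}_R(Rf_{ij})\simeq f_{ij}Rf_{ij}$ as a vector space. The
$f_{ij}$ lie in the commutative algebra $P_iRP_i$, so
$P_iRP_i=\bigoplus_jf_{ij}Rf_{ij}$. Now add the dimensions.
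\end{proof}

\begin{proposition}\label{thm:value}
If $G$ is abelian, then $\iota(\kpar(G))=\sigma(G)$.
\end{proposition}

\begin{proof}
Let $R=\kpar(G)$ and $e\in A\subseteq G$. Note that $gA=A$ implies $g\in A$. We
have $P_A\cdot P_B[g]\cdot P_A=P_AP_BP_{gA}[g]$, which is $P_A[g]$ if $B=A=gA$
and $0$ otherwise. By Proposition~\ref{thm:basis}, the elements $P_A[g]$ with
$gA=A$ are therefore a basis of $P_ARP_A$, and they commute by
(\ref{eq:product}). So, by Lemma~\ref{thm:corners}, $\iota(R)$ is the number of
pairs $(A,g)$ with $e\in A$ and $gA=A$.

Fix $g$. The sets $A$ in question are the unions of cosets of $\langle g\rangle$
that include $\langle g\rangle$ itself, and there are $2^{|G|/o(g)-1}$ of them.
\end{proof}

\section{The isomorphism problem for abelian groups}\label{sec:abelian}

It remains to see that $\sigma(G)$ determines the abelian group $G$. Let $a_d$ be
the number of elements of order $d$ in $G$, and let $G[d]=\{g\in G:g^d=e\}$, so
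that $|G[d]|=\sum_{k\mid d}a_k$. A decomposition of $G$ into cyclic factors of
prime power order shows that:
\begin{itemize}
\item[(a)] $a_{cd}=a_ca_d$ whenever $c$ and $d$ are coprime;
\item[(b)] if $d>1$ is a power of a prime $p$, then $|G[d]|=p^r\,|G[d/p]|$,
where $r$ is the number of factors whose order is divisible by $d$.
\end{itemize}
In particular, by (b), the numbers $a_d$ determine $G$ up to isomorphism.

Suppose that $H$ is a second abelian group, with $b_d$ elements of order $d$. We
call $d$ \emph{exceptional} if $a_d\ne b_d$, and \emph{minimal} if it is
exceptional and none of its proper divisors is. Exceptional numbers are greater
than $1$.

\begin{lemma}\label{thm:minimal}
If $|G|=|H|=n$ and $d$ is minimal, then $d^2$ divides $n$ and $|a_d-b_d|\ge d$.
\end{lemma}

\begin{proof}
By (a), $d$ is a power of a prime $p$. By minimality, $G[d/p]$ and $H[d/p]$ have
the same order $m$. As in (b), write $|G[d]|=mp^r$ and $|H[d]|=mp^s$. Then
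$a_d-b_d=m(p^r-p^s)$, and we may assume $r>s$.

If $s=0$, then $H[d/p]$ is the Sylow $p$-subgroup of $H$, so $mp^r$ cannot
divide $n$, which is absurd. Hence $s\ge1$ and $r\ge2$. The second inequality
gives $d^2\mid n$, and the first gives $a_d-b_d\ge mp^s=|H[d]|\ge d$.
\end{proof}

\begin{proposition}\label{thm:complete}
If $G$ and $H$ are abelian and $\sigma(G)=\sigma(H)$, then $G\simeq H$.
\end{proposition}

\begin{proof}
We use the inequalities $2t\le2^t$ and $t^2<2^{t+1}$, valid for all integers
$t\ge0$. Let $n=|G|$. In (\ref{eq:sigma}) the identity contributes $2^{n-1}$,
and the other elements together contribute at most $(n-1)2^{n/2-1}<2^{n-1}$.
Thus $2^{n-1}\le\sigma(G)<2^n$, and it follows that $|H|=n$ as well.

Assume $G\not\simeq H$. Then there is an exceptional number, and in fact there
are at least two, because $\sum_ka_k=\sum_kb_k$. Let $d<c$ be the two smallest.
Both divide $n$, the number $d$ is minimal, and we may assume $a_d>b_d$. From
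Lemma~\ref{thm:minimal} and the equality $\sum_k(a_k-b_k)2^{n/k}=0$ we obtain
\[
d\,2^{n/d}\le(a_d-b_d)\,2^{n/d}=\sum_{k\ge c}(b_k-a_k)\,2^{n/k}
\le2^{n/c}\sum_{k\ge c}b_k<n\,2^{n/c}.
\]
In other words, the positive integer $t=n/d-n/c$ satisfies
\begin{equation}\label{eq:gap}
d\,2^t<n.
\end{equation}

If $d$ divides $c$, then $t\ge n/(2d)$. So $d\,2^t\ge2dt\ge n$, contrary to
(\ref{eq:gap}).

If $d$ does not divide $c$, then $c$ is minimal too. By Lemma~\ref{thm:minimal},
the least common multiple $\ell$ of $c$ and $d$ satisfies $\ell^2\mid n$. Since
$t$ is a positive multiple of $n/\ell$, we have $t\ge\sqrt n$. So
$d\,2^t\ge2^{t+1}>t^2\ge n$, again contrary to (\ref{eq:gap}).
\end{proof}

The main result now follows at once.

\begin{theorem}\label{thm:main}
Let $K$ be any field, and let $G$ and $H$ be finite abelian groups. Then
$\kpar(G)\simeq\kpar(H)$ if and only if $G\simeq H$.
\end{theorem}

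\begin{proof}
If the algebras are isomorphic, then $\sigma(G)=\sigma(H)$ by
Proposition~\ref{thm:value}, and $G\simeq H$ by Proposition~\ref{thm:complete}.
The converse is clear.
\end{proof}

Definition~\ref{thm:def} is meaningful over any commutative ring with identity.

\begin{corollary}\label{thm:rings}
Theorem~\ref{thm:main} holds for every nonzero commutative ring $K$, and in
particular for every integral domain.
\end{corollary}

\begin{proof}
Let $F$ be the quotient of $K$ by a maximal ideal. The presentation in
Definition~\ref{thm:def} shows that $F\otimes_K\kpar(G)\simeq F_{\rm par}(G)$.
Hence $\kpar(G)\simeq\kpar(H)$ implies $F_{\rm par}(G)\simeq F_{\rm par}(H)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We end by comparing (\ref{eq:sigma}) with some known decompositions. Nothing in
this section is used in the proof.

\begin{example}
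We have $\sigma(\Z_4)=8+2+1+1=12$ and $\sigma(\Z_2\times\Z_2)=8+2+2+2=14$, in
agreement with (\ref{eq:four}). Similarly $\sigma(\Z_6)=32+4+2+2+1+1=42$, which
is the sum of the block sizes in the decomposition
\[
\Cpar(\Z_6)\simeq12\,\C\oplus4\,M_2(\C)\oplus3\,M_3(\C)\oplus2\,M_4(\C)\oplus M_5(\C)
\]
found in \cite[Section 5]{DEP}.
\end{example}

\begin{example}
The groups $\Z_8$, $\Z_4\times\Z_2$ and $\Z_2\times\Z_2\times\Z_2$ have
$\sigma=144$, $160$ and $184$ respectively. Their partial group algebras, all of
dimension $576$, are thus told apart without being decomposed.
\end{example}

\begin{example}
Commutativity is needed in Proposition~\ref{thm:value}. For the symmetric group
$S_3$, formula (\ref{eq:sigma}) gives $48$, while the decomposition in
\cite[Section 5]{DEP} gives $\iota(\Cpar(S_3))=46$. The difference comes from
$A=S_3$, for which $P_A\Cpar(S_3)P_A\simeq\C S_3$ has dimension $6$ but
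$\iota(\C S_3)=4$. Theorem~\ref{thm:main} itself fails for nonabelian groups:
a counterexample of order $605$ is given in \cite[Section 4]{DEP}.
\end{example}

\end{document}
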